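\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\es}{\varnothing}
\newcommand{\del}{\!\setminus\!}
\newcommand{\dcon}{/\!\!/}
\newcommand{\ab}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\cl}{cl}

\title{Modular Cuts, Bases, and Extensions of Infinite Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We give a short proof of the theorem of Ehatamm, Nelson and Rivera Oma\~na that
the single-element extensions of a possibly infinite matroid correspond
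bijectively to its modular cuts. The proof examines a cut one basis at a time:
among the subsets of a basis whose closure is in the cut, there is a least one.
This property characterizes nonempty modular cuts, and allows a single
construction to verify both nontrivial matroid axioms.

The same characterization gives short proofs of their theorems on quotients,
guts extensions and connectivity. We also give a direct proof of their theorem
that modular matroids are finitary.
\end{abstract}
\maketitle

\section{Introduction}

To add an element $e$ to a finite matroid, one must decide which flats are to
span $e$. Crapo [\ref{crapo}] showed that the permissible choices are exactly the
\emph{modular cuts}. The usual proof writes down the rank function of the
extension and checks that it is submodular; see ([\ref{oxley}], Section 7.2).

This method is unavailable for the infinite matroids of Bruhn et al.\
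[\ref{bdkpw}], which are not determined by the ranks of their subsets. Ehatamm,
Nelson and Rivera Oma\~na [\ref{enr}] recently found the right notion of a modular
cut in this setting, proved the analogue of Crapo's theorem, and applied it to
quotients and connectivity. We know of no other proof of their theorem.

Our aim is to give a simpler one; it occupies Section~\ref{extsec}. The later
sections reprove the principal results of [\ref{enr}] on quotients, connectivity
and modular matroids. We assume only the basic theory in [\ref{bdkpw}], and use no
result of [\ref{enr}]. Matroids may be infinite throughout, and ranks and sizes
take values in $\mathbb{N}\cup\{\infty\}$.

\subsection*{Modular Cuts}

The following two definitions come from [\ref{enr}].

\begin{definition}
A family of sets in a matroid is \emph{modular} if some independent set, called a
\emph{mutual basis} for the family, contains a basis for each of its members.
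A \emph{modular pair} is a pair of sets that form a modular family.
\end{definition}

\begin{definition}\label{cutdef}
A \emph{modular cut} of a matroid $M$ is a collection $\cF$ of flats of $M$ that
contains
\begin{enumerate}[(i)]
\item\label{up} every flat that includes a member of $\cF$;
\item\label{pair} the intersection of every modular pair of members of $\cF$; and
\item\label{chain} the intersection of every infinite modular chain of members
of $\cF$.
\end{enumerate}
\end{definition}

\subsection*{Extensions}

For $e\notin E(M)$, an \emph{extension of $M$ by $e$} is a matroid $M'$ on
$E(M)\cup\{e\}$ with $M'\del e=M$. Let $\cF_M^{M'}$ denote the collection of flats
of $M$ that span $e$ in $M'$. The main theorem is the following
([\ref{enr}], Theorem 1.5).

\begin{theorem}\label{main}
Let $M$ be a matroid and $e\notin E(M)$. The map $M'\mapsto\cF_M^{M'}$ is a
bijection from the extensions of $M$ by $e$ to the modular cuts of $M$.
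\end{theorem}

Unless $e$ is a coloop, it has a fundamental circuit with respect to each basis
of $M$. Our approach is to recover these circuits from the cut first, and only
then to build the matroid.

\begin{definition}
Let $\cF$ be a collection of flats of $M$, and $B$ be a basis of $M$. A
\emph{root} of $\cF$ in $B$ is a set $R\subseteq B$ such that, for all
$Y\subseteq B$,
\[\cl_M(Y)\in\cF\quad\Longleftrightarrow\quad R\subseteq Y.\]
We call $\cF$ \emph{rooted} if it has a root in every basis of $M$.
\end{definition}

No compatibility between the roots in different bases has to be checked.

\begin{theorem}\label{criterion}
A collection of flats of a matroid is a nonempty modular cut if and only if it is
rooted.
\end{theorem}

The independent sets of the extension are dictated by the cut, so the work in
Theorem~\ref{main} lies in verifying the augmentation and maximality axioms. In
([\ref{enr}], Section 6) this is done by showing that cuts are closed under
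intersections of arbitrary modular families, proving two characterizations of the
maximal independent subsets of a set, and then treating four cases for each of the
two axioms. We need neither the characterizations nor the eight cases. With roots
available, we can write down a maximal independent set between any $I$ and $X$.
This is the maximality axiom, and augmentation follows by taking $X=I\cup B$ for a
maximal independent set $B$.

Some ingredients are shared with [\ref{enr}]. The easy direction,
Lemma~\ref{easy}, is essentially their argument. Our use of Zorn's lemma adapts
that of their Lemma 6.2, and the exchange of $e$ for one element of a basis occurs
in the last of their cases.

\subsection*{Quotients and Projections}

Let $M$ and $N$ be matroids on a common ground set. We call $N$ a \emph{quotient}
of $M$, written $N\preceq M$, if $\cl_M(X)\subseteq\cl_N(X)$ for every $X$. We call
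$N$ a \emph{projection} of $M$ if $M=P\del K$ and $N=P/K$ for some matroid $P$ and
some $K\subseteq E(P)$. Projections are quotients, and the next result
([\ref{enr}], Theorem 1.8) is a partial converse. A matroid is \emph{finitary} if
all its circuits are finite.

\begin{theorem}\label{quotient}
Suppose that $N\preceq M$, and that $r(M/B_0)<\infty$ for some basis $B_0$ of $N$.
If $N$ or $M^*$ is finitary, then $N$ is a projection of $M$.
\end{theorem}

Here and in the next theorem, we use the same collection of flats as [\ref{enr}].
The saving is that its root can be given by a formula, so that no argument about
modular pairs or chains is required.

\subsection*{Guts Extensions}

Let $\cX=\ab{X_a:a\in A}$ be a partition of $E(M)$, with empty parts allowed. It is
\emph{skew} in $M$ if it is a modular family. Its \emph{connectivity} is
$\lambda_M(\cX)=r^*(M|\bigcup_a I_a)$, where $I_a$ is a basis for $X_a$, and we put
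$\lambda^*_M=\lambda_{M^*}$. (Our proof will also show that the choice of the $I_a$
is immaterial.) The next two statements are Theorems 1.14--1.16 of [\ref{enr}].
For bipartitions of finite matroids, the first is due to Geelen, Gerards and
Whittle [\ref{ggw}].

\begin{theorem}\label{guts}
For each partition $\ab{X_a}$ of $E(M)$ and each $e\notin E(M)$, there is exactly
one extension $M'$ of $M$ by $e$ for which $\cF_M^{M'}$ consists of the flats $F$
such that $\ab{X_a-F}$ is skew in $M/F$.
\end{theorem}

The matroid $M'/e$ is the \emph{guts projection} of $M$ with respect to $\cX$.

\begin{theorem}\label{lambda}
Let $\cX$ be a partition of the ground set of a matroid $M$. Then
\begin{enumerate}[(i)]
\item\label{liter} $\lambda^*_M(\cX)$ is the least number of successive guts
projections after which $\cX$ has connectivity zero, or $\infty$ if no finite
number suffices;
\item\label{lproj} $\lambda^*_M(\cX)$ is the least size of a set $K$ for which some
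matroid $P$ has $P\del K=M$ and $\cX$ skew in $P/K$;
\item\label{llift} $\lambda_M(\cX)$ is the least size of a set $K$ for which some
matroid $P$ has $P/K=M$ and $\cX$ skew in $P\del K$.
\end{enumerate}
\end{theorem}

\subsection*{Modular Matroids}

A matroid is \emph{modular} if any two of its flats form a modular pair. Our last
statement combines Theorems 1.19 and 1.21 of [\ref{enr}]. Its proof does not use
extensions, and bypasses the theory of modular flats developed there.

\begin{theorem}\label{modular}
Modular matroids are finitary. A loopless matroid is modular if and only if each
of its lines meets each of its hyperplanes.
\end{theorem}

\section{Preliminaries}

\subsection*{Infinite Matroids}

We abbreviate $X\cup\{x\}$ and $X-\{x\}$ to $X+x$ and $X-x$. By [\ref{bdkpw}], a
collection $\cI$ of subsets of $E$ is the collection of independent sets of a
\emph{matroid} on $E$ when the following hold.
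\begin{enumerate}
\item[(I1)] $\es\in\cI$.
\item[(I2)] Subsets of members of $\cI$ belong to $\cI$.
\item[(I3)] If $I,B\in\cI$, where $B$ is maximal in $\cI$ and $I$ is not, then
$I+x\in\cI$ for some $x\in B-I$.
\item[(IM)] If $I\in\cI$ and $I\subseteq X\subseteq E$, then $I$ lies in a set that
is maximal among the members of $\cI$ contained in $X$.
\end{enumerate}
A \emph{basis for} $X$ is a maximal independent subset of $X$. We use the
following standard facts from [\ref{bdkpw}] freely, along with the usual rules for
duals and minors.
\begin{itemize}
\item The operator $\cl$ is a closure operator with the exchange property: if
$y\in\cl(X+x)-\cl(X)$, then $\cl(X+y)=\cl(X+x)$. A set $I$ is independent if and
only if $x\notin\cl(I-x)$ for all $x\in I$. A basis for $X$ spans $X$.
\item Each dependent set contains a circuit. An element $x\notin X$ is in $\cl(X)$
if and only if it lies in a circuit contained in $X+x$. If $I$ is independent,
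then $I+x$ contains at most one circuit.
\item If $I$ is any basis for $X$, then $J\subseteq E-X$ is independent in $M/X$ if
and only if $I\cup J$ is independent in $M$. Also
$\cl_{M/X}(Y)=\cl_M(X\cup Y)-X$.
\item If $B,B'$ are bases of a matroid and $B-B'$ is finite, then $|B-B'|=|B'-B|$.
\end{itemize}

\subsection*{Fundamental Circuits}

The first part of the next lemma restates the uniqueness of fundamental circuits.
The second part is ([\ref{enr}], Lemma 3.1).

\begin{lemma}\label{support}
Let $I$ be independent. For each $x\in\cl(I)$ there is a set $I_x\subseteq I$ such
that $Y\subseteq I$ spans $x$ if and only if $I_x\subseteq Y$. Consequently,
$\cl(\bigcap\cY)=\bigcap_{Y\in\cY}\cl(Y)$ for every nonempty family $\cY$ of subsets
of $I$.
\end{lemma}
\begin{proof}
Take $I_x=\{x\}$ if $x\in I$, and otherwise $I_x=C-x$, where $C$ is the circuit in
$I+x$. Both sides of the equation consist of the $x\in\cl(I)$ with
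$I_x\subseteq\bigcap\cY$.
\end{proof}

\section{Extensions}\label{extsec}

In this section we prove Theorems~\ref{main} and~\ref{criterion}. Fix a matroid $M$
on $E$ and an element $e\notin E$. Given a collection $\cF$ of flats of $M$, call
$X\subseteq E$ \emph{large} if $\cl_M(X)\in\cF$, and \emph{small} otherwise.

\begin{lemma}\label{easy}
If $M'$ is an extension of $M$ by $e$, then $\cF_M^{M'}$ is a modular cut.
\end{lemma}
\begin{proof}
Condition (\ref{up}) is clear. Let $I$ be a mutual basis for a nonempty family
$\cF_0\subseteq\cF_M^{M'}$. For each $F\in\cF_0$, the set $I\cap F$ spans $e$ in
$M'$. By Lemma~\ref{support}, so does $I\cap\bigcap\cF_0$. This gives (\ref{pair})
and (\ref{chain}).
\end{proof}

\begin{lemma}\label{hasroot}
Every nonempty modular cut is rooted.
\end{lemma}
\begin{proof}
Let $B$ be a basis of $M$, and $\cY$ be the family of its large subsets. By
(\ref{up}), this family contains $B$ and is closed under taking supersets in $B$.
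The closures of its members have $B$ as a mutual basis, so by (\ref{pair}),
(\ref{chain}) and Lemma~\ref{support}, it is closed under intersections of pairs
and of nonempty chains. (A finite chain contains its intersection.) By Zorn's
lemma, $\cY$ has a minimal member $R$. For each $Y\in\cY$ we have $R\cap Y\in\cY$,
and hence $R\subseteq Y$. Thus $R$ is a root.
\end{proof}

Define
\[\cI_\cF=\{I\subseteq E+e: \text{$I-e$ is independent in $M$, and is small if
$e\in I$}\}.\]

\begin{lemma}\label{ismatroid}
If $\cF$ is rooted, then $\cI=\cI_\cF$ is the collection of independent sets of a
matroid on $E+e$.
\end{lemma}
\begin{proof}
Spanning sets of $M$ are large. Supersets of large sets are also large: if
$X\subseteq X'\subseteq E$, then we can choose nested bases for $X$, $X'$ and $E$,
and if the first contains the root in the third, so does the second. Hence (I1)
and (I2) hold.

Given $I\in\cI$ and $I\subseteq X\subseteq E+e$, extend $I-e$ to a basis $J$ for
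$X-e$ in $M$, and put
\begin{equation}\label{construction}
K=\begin{cases}
J+e & \text{if $e\in X$ and $J$ is small,}\\
J-f+e & \text{if $e\in I$ and $J$ is large,}\\
J & \text{otherwise.}
\end{cases}\tag{$*$}
\end{equation}
In the second line, $f$ is chosen as follows. Let $R$ be the root of $\cF$ in a
basis of $M$ containing $J$. Then $R$ is contained in the large set $J$ but not in
the small set $I-e$. We take $f\in R-I$, so that $J-f$ is small. In every case,
$K\in\cI$ and $I\subseteq K\subseteq X$.

\begin{claim}\label{maxclaim}
$K$ is maximal among the members of $\cI$ contained in $X$. Thus \textup{(IM)}
holds.
\end{claim}
\begin{subproof}
Suppose that $K+x\in\cI$ with $x\in X-K$. If $x=e$, then $K=J$ is large, which is
impossible. So $x\in\cl_M(J)-\cl_M(K-e)$, which forces $K=J-f+e$. By exchange,
$J-f+x$ has the same closure as $J$ and is therefore large, contrary to
$K+x\in\cI$.
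\end{subproof}

\begin{claim}
\textup{(I3)} holds.
\end{claim}
\begin{subproof}
Let $B$ be maximal in $\cI$. Applied to the pair $(B,E+e)$, the construction uses
a basis of $M$, which is large, and returns $B$. So either $B$ is a basis of $M$,
or $e\in B$ and $\cl_M(B-e)$ is a small hyperplane.

Now let $I\in\cI$ be nonmaximal, and construct $J$ and $K$ from $(I,I\cup B)$. It
suffices to show that $K$ is maximal in $\cI$, since then $K-I$ is nonempty and any
of its elements will do. If $J$ spans $M$, then $J$ is large, so the same $J$ and
$K$ are valid choices for $(I,E+e)$, and \ref{maxclaim} applies. Otherwise, as $J$
spans $B-e$, we have $e\in B$ and $\cl_M(J)$ is a small hyperplane. Then $K=J+e$,
which is maximal because every independent proper superset of $J$ in $M$ is
spanning, and hence large.
\end{subproof}
The two claims complete the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{criterion}]
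Let $M'$ be an extension of $M$ by $e$, and $I$ be independent in $M$. Then $I+e$
is independent in $M'$ if and only if $\cl_M(I)\notin\cF_M^{M'}$. Since each flat
is the closure of an independent set, it follows that $\cF_M^{M'}=\cF$ if and only
if $\cI_\cF$ is the collection of independent sets of $M'$. In particular, $M'$ is
determined by $\cF_M^{M'}$, which is a modular cut by Lemma~\ref{easy}.

The empty cut arises by adding $e$ as a coloop. Every other cut is rooted by
Lemma~\ref{hasroot}, and every rooted collection arises from an extension by
Lemma~\ref{ismatroid}. This proves Theorem~\ref{main}. It also shows that a rooted
collection, which necessarily contains $E$, is a nonempty modular cut.
\end{proof}

\section{Quotients and Projections}

For a rooted collection $\cF$ with corresponding extension $M'$, write $M\dcon\cF$
for $M'/e$. Note that $X\subseteq E(M)$ is large exactly when it spans $e$ in $M'$.

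\begin{lemma}\label{drop}
Let $\cF$ be rooted in $M$, and $M_1=M\dcon\cF$. If $X$ is large, then $M/X=M_1/X$.
If $X$ is small, then $r(M/X)=r(M_1/X)+1$.
\end{lemma}
\begin{proof}
The element $e$ is a loop of $M'/X$ in the first case and a nonloop in the second.
It is not a coloop, because $E(M)$ is large.
\end{proof}

The next lemma and its corollary appear in ([\ref{enr}], Section 13). For finite
matroids, the lemma is a case of the splicing of Bonin and Schmitt [\ref{bs}].

\begin{lemma}\label{splice}
Let $K$ be a set in a matroid $P$, and $Q$ be an extension of $P/K$ by
$e\notin E(P)$. Then $P$ has an extension $P'$ by $e$ with $P'/K=Q$.
\end{lemma}
\begin{proof}
If $e$ is a coloop of $Q$, add it to $P$ as a coloop. Otherwise, let $\cF$ consist
of the flats $F$ of $P$ with $K\subseteq F$ and $e\in\cl_Q(F-K)$. Let $B$ be a basis
of $P$. By Lemma~\ref{support}, $R_1=\bigcup_{x\in K}B_x$ is the least subset of $B$
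that spans $K$. Put $Z=\cl_P(R_1)-K$. Then $B-R_1$ is a basis of
$P/\cl_P(R_1)=Q/Z\del e$, so it spans $e$ in $Q/Z$. Let $R_2$ be its least subset
that does so. For $R_1\subseteq Y\subseteq B$, we have
\[\cl_P(Y)-K=\cl_{P/K}(Z\cup(Y-R_1)),\]
and this set spans $e$ in $Q$ exactly when $R_2\subseteq Y$. Hence $R_1\cup R_2$ is a
root of $\cF$ in $B$.

Let $P'$ be the extension given by $\cF$. The same flats of $P/K$ span $e$ in $P'/K$
as in $Q$, so $P'/K=Q$ by Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{compose}
If $N$ is obtained from $M$ by $k$ successive operations of the form
$M\mapsto M\dcon\cF$, then $M=P\del K$ and $N=P/K$ for some $P$ and $K$ with $|K|=k$.
\end{corollary}
\begin{proof}
For $k=0$ take $P=M$. Suppose that $P$ and $K$ serve for all steps but the last,
and that the last passes from $P/K=Q\del e$ to $Q/e$, where $e\notin E(P)$. Then the
matroid $P'$ of Lemma~\ref{splice} and the set $K+e$ serve for all the steps.
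\end{proof}

If $N\preceq M$, then independent sets of $N$ are independent in $M$, spanning sets
of $M$ are spanning in $N$, and $N/X\preceq M/X$ for all $X$. Moreover
$M^*\preceq N^*$, because an element $x\notin X$ lies in $\cl_{M^*}(X)$ if and only
if it is not in $\cl_M(E(M)-X-x)$. The next lemma is obtained in
([\ref{enr}], Section 8) from a theory of `discrepancy'; a direct count suffices.

\begin{lemma}\label{common}
If a finitary quotient $N$ of $M$ shares a basis $B$ with $M$, then $N=M$.
\end{lemma}
\begin{proof}
If not, then some circuit $C$ of $N$ is independent in $M$. Extend $C$ to a basis
$B_1\subseteq B\cup C$ of $M$. Since $B_1$ is spanning and dependent in $N$, it
properly contains a basis $B_2$ of $N$. As $C$ is finite,
\[|B_1-B|=|B-B_1|\le|B-B_2|=|B_2-B|\le|B_1-B|<\infty.\]
Equality throughout gives $B_1=B_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotient}]
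Let $d=r(M/B_0)$, and suppose first that $N$ is finitary. By
Corollary~\ref{compose}, it is enough to reach $N$ from $M$ in $d$ steps of the form
$M\mapsto M\dcon\cF$. We use induction on $d$. The case $d=0$ is
Lemma~\ref{common}, so let $d>0$.

Let $\cF$ consist of the flats $F$ of $M$ with $M/F=N/F$. The elements of
$\cl_M(X)-X$ are loops of both $M/X$ and $N/X$, so $X$ is large if and only if
$M/X=N/X$. Contractions of $N$ are finitary, so by Lemma~\ref{common} this holds if
and only if $M/X$ and $N/X$ share a basis.

Let $B$ be a basis of $M$ and $Y\subseteq B$. The set $B-Y$ is a basis of $M/Y$ and
spans $N/Y$, so $Y$ is large exactly when $B-Y$ is independent in $N/Y$. That is,
\[\{x\in B: x\in\cl_N(B-x)\}\]
is a root of $\cF$ in $B$. Let $M'$ be the resulting extension, and $M_1=M'/e$. The
set $B_0$ is small, since $r(N/B_0)=0<d$, so $r(M_1/B_0)=d-1$ by Lemma~\ref{drop}.

To apply induction, we need $N\preceq M_1$. Suppose that
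$x\in\cl_{M_1}(X)-\cl_N(X)$. Then $x\in\cl_{M'}(X+e)-\cl_{M'}(X)$, so $X$ is small
and, by exchange, $X+x$ is large. But $x$ is a nonloop of both $M/X$ and $N/X$, so
adding it to a basis of $M/(X+x)=N/(X+x)$ gives a common basis of $M/X$ and $N/X$.
Thus $X$ is large, a contradiction.

Finally, suppose that $M^*$ is finitary, and extend $B_0$ to a basis $B$ of $M$.
Then $B^*=E(M)-B$ is a basis of $M^*$, and $r(N^*/B^*)=|B-B_0|=d$. By the first
case $M^*$ is a projection of $N^*$, and dualizing gives the result.
\end{proof}

\section{Guts Extensions}

Fix a partition $\cX=\ab{X_a:a\in A}$ of $E=E(M)$. We start with a familiar
description of skewness; compare [\ref{bw}] and ([\ref{enr}], Section 4).

\begin{lemma}\label{skew}
For each basis $B$ of $M$, the following are equivalent:
\begin{enumerate}[(1)]
\item\label{sk1} $\cX$ is skew in $M$;
\item\label{sk2} each circuit of $M$ is contained in a part of $\cX$;
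\item\label{sk3} $B$ is a mutual basis for $\cX$.
\end{enumerate}
\end{lemma}
\begin{proof}
Considering fundamental circuits shows that (\ref{sk2}) implies (\ref{sk3}), which
trivially implies (\ref{sk1}). Let $I$ be a mutual basis for $\cX$, and suppose that
a circuit $C$ meets both $X=X_a$ and $Y=E-X_a$. The sets $I\cap X$ and $I\cap Y$ are
bases for $X$ and $Y$. So $I\cap Y$ is independent in $M/X$, and hence
$(C\cap X)\cup(I\cap Y)$ is independent in $M$. Therefore $C\cap X$ is independent
in $M/Y$. As $C\cap Y$ is independent, so is $C$, a contradiction.
\end{proof}

In particular, $\lambda_M(\cX)=0$ if and only if $\cX$ is skew, whichever bases
$I_a$ are chosen. Indeed, if $\bigcup_aI_a$ is independent then it is a mutual
basis, and the converse follows from (\ref{sk2}).

\begin{proof}[Proof of Theorem~\ref{guts}]
Let $B$ be a basis of $M$, let $Y\subseteq B$, and let $F=\cl_M(Y)$. Then $B-Y$ is a
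basis of $M/F$. By Lemma~\ref{skew}, the partition $\ab{X_a-F}$ is skew in $M/F$ if
and only if $X_a\subseteq\cl_M((B\cap X_a)\cup Y)$ for all $a$. By
Lemma~\ref{support}, this holds if and only if $Y$ contains
\begin{equation}\label{gutsroot}
\bigcup_{a\in A}\ \bigcup_{x\in X_a}(B_x-X_a).\tag{$**$}
\end{equation}
So the given collection of flats is rooted, and Theorems~\ref{main}
and~\ref{criterion} apply.
\end{proof}

For each $a$, let $I_a^*$ be a basis for $X_a$ in $M^*$. Then $J_a=X_a-I_a^*$ is a
basis of $(M^*|X_a)^*=M/(E-X_a)$. Let $J=\bigcup_aJ_a$. Since $(M^*\del J)^*=M/J$,
the value of $\lambda^*_M(\cX)$ computed from the $I_a^*$ is $r(M/J)$.

\begin{lemma}\label{core}
The set $J$ is independent in $M$, and is spanning if and only if $\cX$ is skew.
\end{lemma}
\begin{proof}
No $y\in J_b$ is spanned by $(J_b-y)\cup(E-X_b)$, so $J$ is independent. For the
same reason, if $J$ is a basis and $x\in X_a-J$, then the circuit in $J+x$ avoids
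$J_b$ for all $b\ne a$; hence $J$ is a mutual basis for $\cX$. Conversely,
$J_a\cup(E-X_a)$ spans $X_a$, so if $\cX$ is skew then $J_a$ spans $X_a$ by
Lemma~\ref{skew}(\ref{sk2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lambda}]
Let $M'$ be the extension of Theorem~\ref{guts}, and $N=M'/e$. Each set $E-X_a$ is
large, since contracting it leaves at most one nonempty part. So
$N/(E-X_a)=M/(E-X_a)$ by Lemma~\ref{drop}, and the same sets $J_a$ serve for $N$. In
particular, $J$ is independent in $N$.

If $\cX$ is not skew in $M$, then the root (\ref{gutsroot}) is nonempty, so $e$ is a
nonloop and $J+e$ is independent in $M'$. Thus $J$ is small, and
$r(M/J)=r(N/J)+1$. By Lemma~\ref{core}, each guts projection therefore lowers
$r(M/J)$ by one until it reaches zero, which happens exactly when $\cX$ becomes
skew. This proves (\ref{liter}), and shows that $r(M/J)$ does not depend on the
choice of bases.

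For (\ref{lproj}), suppose that $P\del K=M$ and that $\cX$ is skew in $P/K$. The set
$J_a\cup(E-X_a)$ spans $X_a$ in $M$, and hence in $P/K$. So $J_a$ spans $X_a$ in
$P/K$, by Lemma~\ref{skew}(\ref{sk2}). It follows that $J\cup K$ spans $P$, whence
\[\lambda^*_M(\cX)=r(M/J)\le r(P/J)\le|K|.\]
If $\lambda_M^*(\cX)$ is finite, the bound is attained by (\ref{liter}) and
Corollary~\ref{compose}. If it is infinite, let $K$ consist of a new parallel copy
of each element of $M$, so that $P/K$ has rank zero.

By Lemma~\ref{core} and the remark after Lemma~\ref{skew}, a partition is skew in a
matroid if and only if it is skew in the dual. So (\ref{llift}) is (\ref{lproj})
applied to $M^*$.
\end{proof}

\section{Modular Matroids}

Call a matroid \emph{line-modular} if each line and each hyperplane have a nonloop
in common. Modular matroids are line-modular: a mutual basis for a line $L$ and a
hyperplane $H$ has two elements in $L$, and at most one outside $H$. So
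Theorem~\ref{modular} will follow once we show that line-modular matroids are
finitary and modular. The first lemma is a version of the classical description of
joins in a projective space.

\begin{lemma}\label{join}
Let $F$ be a flat and $A$ be a finite set in a line-modular matroid. If
$x\in\cl(A\cup F)-\cl(A)$, then $\cl(A+y)=\cl(A+x)$ for some $y\in F$.
\end{lemma}
\begin{proof}
If $A=\es$, take $y=x$. Otherwise, let $a\in A$ and $G=\cl((A-a)\cup F)$. It suffices
to find $z\in G$ with $\cl(A+z)=\cl(A+x)$, and to apply induction to $A-a$ and $z$.

If $x\in G$, take $z=x$. If not, then $a\notin G$, and $L=\cl(\{a,x\})$ is a line in
$\cl(G+a)$. Extend a basis for $G$ to a basis $B$ of the matroid with $a\in B$. By
Lemma~\ref{support}, the hyperplane $\cl(B-a)$ meets $\cl(G+a)$ in $G$, so $L\cap G$
contains a nonloop $z$. Since $a\notin G$, we have $L=\cl(\{a,z\})$, as required.
\end{proof}

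The idea of building a sequence of points from an infinite circuit is taken from
([\ref{enr}], Section 16). Our version needs neither contraction nor infinite
circuit elimination.

\begin{lemma}\label{finitary}
Every line-modular matroid is finitary.
\end{lemma}
\begin{proof}
Suppose that $C$ is an infinite circuit. Choose distinct $a_1,a_2,\dotsc$ in $C$ so
that $T=C-\{a_1,a_2,\dotsc\}$ is nonempty. Put $A_k=\{a_1,\dotsc,a_k\}$ and
$F_k=\cl(C-A_k)$. For $k\ge1$, Lemma~\ref{join} gives $b_k\in F_k$ with
$\cl(A_{k-1}+b_k)=\cl(A_k)$. Thus $b_k$ is a nonloop, and $b_1,\dotsc,b_k$ span
$A_k$. Applying Lemma~\ref{support} to $C-a_{k+1}$ gives
$\cl(A_k)\cap F_{k+1}=\cl(\es)$, so $b_k\notin F_{k+1}$. In particular
$b_k\notin T$.

Let $S=T\cup\{b_1,b_2,\dotsc\}$. For $x\in T$ we have
$x\in\cl(C-x)\subseteq\cl(S-x)$, so $S$ contains a circuit $D$. As $T$ is
independent, there is a least $k$ with $b_k\in D$. But then
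$D-b_k\subseteq F_{k+1}$, so $b_k\in F_{k+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modular}]
It remains to show that any two flats $F,G$ of a line-modular matroid have a mutual
basis. Extend a basis $I$ for $F\cap G$ to bases $I_F$ for $F$ and $I_G$ for $G$, and
suppose that $I_F\cup I_G$ contains a circuit $C$. Choose $x\in C-I_G$, and let
$A=C-I_G-x$, a subset of $I_F-x$. This set is finite by Lemma~\ref{finitary}, and
$x\in\cl(A\cup G)-\cl(A)$. So Lemma~\ref{join} gives $y\in G$ with
$\cl(A+y)=\cl(A+x)\subseteq F$. Now $y\in F\cap G=\cl(I)$, so
$x\in\cl(A\cup I)\subseteq\cl(I_F-x)$, a contradiction. Hence $I_F\cup I_G$ is a
mutual basis.
\end{proof}

\section*{References}

\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bs}
J. E. Bonin, W. R. Schmitt,
Splicing matroids,
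Eur. J. Combin. 32 (2011), 722--744.

\item\label{bdkpw}
H. Bruhn, R. Diestel, M. Kriesell, R. Pendavingh, P. Wollan,
Axioms for infinite matroids,
Adv. Math. 239 (2013), 18--46.

\item\label{bw}
H. Bruhn, P. Wollan,
Finite connectivity in infinite matroids,
Eur. J. Combin. 33 (2012), 1900--1912.

\item\label{crapo}
H. H. Crapo,
Single-element extensions of matroids,
J. Res. Nat. Bur. Standards Sect. B 69B (1965), 55--65.

\item\label{enr}
M. Ehatamm, P. Nelson, F. Rivera Oma\~na,
Modularity, extensions, and connectivity in infinite matroids,
arXiv:2604.20778 (2026).

\item\label{ggw}
J. Geelen, B. Gerards, G. Whittle,
Matroid $T$-connectivity,
SIAM J. Discrete Math. 20 (2006), 588--596.

\item\label{oxley}
J. Oxley,
Matroid Theory (second edition),
Oxford University Press, 2011.

\end{list}

\end{document}
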